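# A short proof that the fractal Weyl bound for semiclassical resonances is not sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bony, Fujiié, Ramond and Zerzeri constructed operators on $\mathbb R^n$ whose trapped set has any prescribed dimension $d\in[1,n]$, but which have only $O(1)$ resonances in a strip of width $O(h)$. We give a short proof of their theorem. The potential is given by a formula. The resonances are counted using linear algebra, ordinary propagation of singularities and Taylor's formula, and the resulting bound is explicit.

## 1. Introduction

### Known results

Suppose that the trapped set at energies near $E_0$ has dimension $d$. Under analyticity and escape function hypotheses, Sjöstrand [10] bounded the number of resonances in $[E_0-\delta,E_0+\delta]+i[-Ah,0]$ by $Ch^{-d/2}$, up to an arbitrarily small loss in the exponent. Sjöstrand and Zworski [12] proved related bounds for smooth operators with hyperbolic trapping.

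Bony, Fujiié, Ramond and Zerzeri [1, Theorem 1.1] showed that bounds of this kind are not always sharp. For every $d\in[1,n]$ they found operators with properties (i)–(iii) below, with an unspecified constant in (ii). Their proof, the only one I know of, has three parts.

* The fractal trapped set is obtained by perturbing a double barrier in Darboux coordinates and controlling the perturbed flow.
* The escape function is built by a shooting method and glued to one of Gérard and Sjöstrand.
* The count is obtained by adapting the weighted estimates of [2, 3], separately in a disc of radius $O(h)$ and in the rest of the strip.

### Setting and statement

We use the first class of operators in [1, §3.2], namely Schrödinger operators with a compactly supported absorbing term:

$$P=-h^2\Delta+V(x)-i\chi\,\mathrm{Op}(w)^*\mathrm{Op}(w)\,\chi. \tag{1}$$

Here $\mathrm{Op}$ is the semiclassical Weyl quantization. The functions $V,\chi\in C_c^\infty(\mathbb R^n)$ and $w\in C_c^\infty(\mathbb R^{2n})$ are real and independent of $h$, and $\chi=1$ near the $x$-projection of $\operatorname{supp}w$. The principal symbol of $P$ is

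$$p=q-iw^2,\qquad q=|\xi|^2+V(x).$$

For a real interval $I$ we have $p^{-1}(I)=\{q\in I,\ w=0\}$. On this set,

$$H_p=H_q=2\xi\cdot\partial_x-\nabla V\cdot\partial_\xi .$$

The trapped set $K(I)$ is the union of the bounded trajectories contained in $p^{-1}(I)$. Thus, as in [1], absorbed trajectories are not trapped. Resonances are defined by complex scaling, recalled in §3, and are counted with algebraic multiplicity.

**Theorem.** *Let $n\ge1$, $d\in[1,n]$, and $I=[E_0-\delta,E_0+\delta]$ with $E_0=1$, $\delta=1/2$. There is an operator (1), with $w=0$ in a neighbourhood of $K(I)$, such that:*

*(i) The Hausdorff, Minkowski and packing dimensions of $K(I)$ all equal $d$.*

*(ii) For every $A>0$ and all small $h$,*

$$\#\big(\mathrm{Res}(P)\cap(I+i[-Ah,0])\big)\le 2N(A),\qquad N(A)=\#\{\alpha\in\mathbb N_0^n:\ 2|\alpha|+n\le A\}.$$

*(iii) There are $c>0$ and $G\in C^\infty(\mathbb R^{2n};\mathbb R)$, with $G=x\cdot\xi$ outside a compact set, such that*

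$$H_pG(\rho)\ge c\min\big(\operatorname{dist}(\rho,K(I))^2,1\big)\qquad\text{for }\rho\in p^{-1}(I).$$

This proves [1, Theorem 1.1] for all $n$ and $d$. That paper also gives selfadjoint examples of order four and of matrix type. Its theorem needs only one family, and we do not revisit the others.

### What is new

The proof and the constant $2N(A)$ are new. There are two simplifications.

1. **A mirror replaces the perturbation argument.** We prescribe the outgoing phase of one barrier, read off the potential from the eikonal equation, and reflect it in a hyperplane. The connecting trajectories are those that hit the mirror orthogonally. They correspond to the critical points of a function that we prescribe.

2. **The count reduces to one vector.** If there are too many resonances, some combination of generalized resonant states has vanishing Taylor jets at both fixed points. The escape function then has no minimum on its wave front set, which is impossible. This treats the whole strip at once, with no weights or resolvent estimates.

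Several ideas come from [1]: the one-way connections between two fixed points, the escape function increasing along them, the absorber, and the encoding of a Cantor set as a critical set. The reduction of resonance problems to microlocal uniqueness is explained in [5]. Differentiating the equation at a barrier top to shift the spectral parameter is the method of [4], which mentions a similar idea of Hassell, Melrose and Vasy. In [4] that method does not control multiplicities. Generalized resonant states of bounded order are studied in [6]. We use no result of [1]–[6].

## 2. The operator, and proof of (i) and (iii)

Write $x=(s,y)$ and $\xi=(\sigma,\eta)$ in $\mathbb R\times\mathbb R^{n-1}$. Put

$$a_\pm=(\pm3,0)\in\mathbb R^n,\qquad \rho_\pm=(a_\pm,0)\in\mathbb R^{2n},\qquad \ell(\rho)=\operatorname{dist}(\rho,\{\rho_-,\rho_+\}).$$

### 2.1. A function with a fractal critical set

Let $n\ge2$ and $\kappa=(d-1)/(n-1)$. Choose a compact set $\mathcal C\subset[0,1/n]$ that contains $0$ and has Hausdorff and Minkowski dimension $\kappa$. One can take a point if $\kappa=0$, an interval if $\kappa=1$, and otherwise the two-piece Cantor set of ratio $2^{-1/\kappa}$.

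Set $F=\mathcal C^{n-1}\subset\{|y|<1\}$. Under products, Hausdorff dimension is superadditive and upper Minkowski dimension is subadditive [8, Chapter 7]. Hence both equal $d$ for $[0,1]\times F$.

Take a smooth function $g\ge0$ on $\mathbb R$ with zero set $\mathcal C$, and let

$$f(y)=\sum_{j=1}^{n-1}\int_0^{y_j}r\,g(r)\,dr .$$

Then

$$f\ge0,\qquad y\cdot\nabla f\ge0,\qquad \nabla f(y)=0\iff y\in F. \tag{2}$$

If $n=1$, there is no variable $y$. In that case let $F$ be the one-point space $\mathbb R^0$ and let $f=0$.

### 2.2. The potential

Let $\beta(s)$ be smooth and nondecreasing, equal to $0$ for $s\le-2$ and to $1$ for $s\ge-1$. Define

$$\phi(x)=(1-\beta(s))\,\tfrac12|x-a_-|^2+\beta(s)\,\big(s+5+f(y)\big).$$

For $|y|\le1$ we have

$$y\cdot\nabla_y\phi\ge0,\qquad\text{and}\qquad \partial_s\phi\ge1\ \text{ if } s\ge-2. \tag{3}$$

The first inequality follows from (2). For the second, write

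$$\partial_s\phi=(1-\beta)(s+3)+\beta+\beta'\,\big(s+5+f-\tfrac12|x-a_-|^2\big).$$

The last bracket is at least $3-5/2$ on $\operatorname{supp}\beta'$.

Let $Z=\{|s|<4,\ |y|<1\}$. Choose a real $V\in C_c^\infty(\mathbb R^n)$, even in $s$, with

$$V(s,y)=1-\big|(\nabla\phi)(-|s|,y)\big|^2\qquad\text{on } Z. \tag{4}$$

The right side is smooth on $\mathbb R^n$, because it equals $-|\nabla f(y)|^2$ for $|s|\le1$. The flow of $H_q$ has three properties.

**(a)** Over $Z\cap\{\pm s\ge2\}$ we have $q=1+|\xi|^2-|x-a_\pm|^2$. In particular, $\rho_\pm$ are hyperbolic fixed points of energy $1$.

**(b)** Over $Z\cap\{s<1\}$, the field $H_q$ is tangent to the graph $\{\xi=\nabla\phi(x)\}$. Indeed, if $\dot x=2\nabla\phi(x)$ there, then $\frac{d}{dt}\nabla\phi(x)=\nabla|\nabla\phi|^2=-\nabla V$.

**(c)** Let $J(s,y;\sigma,\eta)=(-s,y;\sigma,-\eta)$. If $\gamma(t)$ is a trajectory, so is $J\gamma(-t)$, since $V$ is even in $s$.

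### 2.3. The connecting trajectories

For $y\in F$ let $\gamma_y(t)=\exp(tH_q)(0,y;1,0)$, and put

$$K=\{\rho_-,\rho_+\}\cup\bigcup_{y\in F}\gamma_y(\mathbb R)\ \subset\ q^{-1}(1).$$

**Lemma 1.** *The set $K$ is compact and lies over $Z$, and $\sigma>0$ on $K\setminus\{\rho_-,\rho_+\}$. Its Hausdorff, Minkowski and packing dimensions equal $d$.*

*Proof.* By (2), $\gamma_y(0)$ lies on the graph of $\nabla\phi$. Follow it backwards in time, using (b) and (3). The distance to the $s$-axis does not increase, and $s$ decreases at speed at least $2$ until it reaches $-2$. From then on the equation is $\dot x=2(x-a_-)$.

So for $t\le0$ the trajectory stays over $Z$ and has $\sigma=\partial_s\phi>0$. Moreover,

$$\gamma_y(t)=\rho_-+e^{2(t+1)}\big(\gamma_y(-1)-\rho_-\big)\qquad\text{for } t\le-1.$$

Positive times are given by $\gamma_y(t)=J\gamma_y(-t)$, which follows from (c).

Thus $K$ is the union of the images of $[0,1]\times F$ under the two maps

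$$(r,y)\mapsto\gamma_y(-r),\qquad (r,y)\mapsto\rho_-+r\big(\gamma_y(-1)-\rho_-\big)$$

and their compositions with $J$. These four maps are restrictions of smooth maps on $\mathbb R^n$. Hence $K$ is compact and has upper Minkowski dimension at most $d$.

Also, $K$ contains $[-1,1]\times F\times\{(1,0)\}$, so its Hausdorff dimension is at least $d$. The packing and lower Minkowski dimensions lie between the Hausdorff and upper Minkowski dimensions. ∎

### 2.4. The escape function near $K$

Choose a smooth real $G_1$ equal to $(x-a_\pm)\cdot\xi$ for $\pm s\ge2$. By (a),

$$H_qG_1=2|\rho-\rho_\pm|^2\qquad\text{over } Z\cap\{\pm s\ge2\}.$$

Let $\psi(s)$ be smooth and nondecreasing, with $\psi'>0$ on $[-2,2]$ and $\psi=\pm1$ for $\pm s\ge5/2$. Set

$$G_0=G_1+M\psi(s),\qquad\text{so that}\qquad H_qG_0=H_qG_1+2M\sigma\psi'(s).$$

By Lemma 1, $\sigma\psi'$ is nonnegative on $K$ and positive on the compact set $K\cap\{|s|\le2\}$. We can therefore fix $M>0$ so large that $H_qG_0>0$ on $K\setminus\{\rho_-,\rho_+\}$.

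Near $\rho_\pm$ we have $H_qG_0=2\ell^2$. So $H_qG_0/\ell^2$ extends to a continuous function that is positive on $K$. Consequently $K$ has a compact neighbourhood $U\subset Z\times\mathbb R^n$ such that, for some $c\in(0,1]$,

$$H_qG_0\ge c\,\ell^2\ \text{ on } U,\qquad \sigma>0\ \text{ on } U\cap\{s=0\}. \tag{5}$$

**Lemma 2.** *Every trajectory $\gamma:\mathbb R\to U$ of $H_q$ lies in $K$.*

*Proof.* Since $G_0$ is bounded on $U$, (5) gives $\int_{\mathbb R}\ell(\gamma(t))^2\,dt<\infty$. The function $\ell\circ\gamma$ is Lipschitz, so it tends to $0$ at both ends. Thus $\gamma$ converges to one of $\rho_\pm$ at each end.

Suppose that $\gamma$ is not constant. Then $G_0$ increases strictly along it. As $G_0(\rho_\pm)=\pm M$, it runs from $\rho_-$ to $\rho_+$. By (5) it crosses $\{s=0\}$ exactly once, say at $\gamma(0)=(0,y;\sigma,\eta)$.

For $t\ll0$, property (a) shows that $\xi-(x-a_-)$ is $e^{-2t}$ times a constant vector. It is bounded as $t\to-\infty$, so it vanishes. Hence $\gamma$ lies on the graph of $\nabla\phi$ for $t\ll0$, and by (b) for all $t\le0$. This gives

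$$(\sigma,\eta)=(1,\nabla f(y)).$$

The same reasoning applied to $J\gamma(-t)$ gives $(\sigma,-\eta)=(1,\nabla f(y))$. So $\eta=\nabla f(y)=0$. By (2), $y\in F$ and $\gamma=\gamma_y$. ∎

### 2.5. The absorber and the global escape function

Take $R$ with $\overline Z\cup\operatorname{supp}V\subset\{|x|<R\}$. Choose a real $w\in C_c^\infty(\mathbb R^{2n})$ that vanishes near $K$ and equals $1$ on the compact set $\{q\in I,\ |x|\le R\}\setminus\operatorname{int}U$. With any $\chi$ as in (1), this defines $P$. By construction,

$$K\subset p^{-1}(I)\subset U\cup\{|x|>R\}.$$

By connectedness, a trajectory in $p^{-1}(I)$ lies entirely in $U$ or entirely in $\{|x|>R\}$. In the second case it is an unbounded straight line. Lemma 2 therefore gives $K(I)=K$, and Lemma 1 proves **(i)**.

Let $G$ be smooth and real, equal to $G_0$ near $U$ and to $x\cdot\xi$ outside a compact subset of $\{|x|<R\}$. On $p^{-1}(I)\cap\{|x|>R\}$ we have $H_qG=2|\xi|^2\ge1$. Together with (5), this gives

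$$H_pG=H_qG\ge c\min(\ell^2,1)\qquad\text{on } p^{-1}(I). \tag{6}$$

Since $\ell\ge\operatorname{dist}(\cdot,K)$, this proves **(iii)**.

## 3. Standard tools

### Complex scaling

We recall the definition of resonances; see [11] and [7, §4.5]. Fix a small $\theta>0$, and take $R_1>R$ with $\operatorname{supp}\chi\subset\{|x|<R_1\}$. Let $b(r)$ be smooth, with $b=0$ for $r\le R_1$, $b'>0$ for $r>R_1$, and $b=r\tan\theta$ for large $r$.

Restricting $P$ to the contour $x\mapsto x+ib(|x|)x/|x|$ gives an operator $P_\theta$ on $L^2(\mathbb R^n)$ with domain $H^2$. The resonances in $\{-2\theta<\arg z\le0\}$ are the eigenvalues of $P_\theta$, with their algebraic multiplicities.

The principal symbol $p_\theta$ equals $p$ for $|x|\le R_1$. For $r=|x|>R_1$,

$$p_\theta=\frac{\xi_r^2}{(1+ib'(r))^2}+\frac{|\xi_\perp|^2}{(1+ib(r)/r)^2},$$

where $\xi_r$ and $\xi_\perp$ are the radial and tangential parts of $\xi$. Both coefficients have modulus bounded below and argument in a fixed interval $[-\pi+c_0,0)$ with $c_0>0$. For large $r$ both equal $e^{-2i\theta}\cos^2\theta$.

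It follows that $\operatorname{Im}p_\theta\le0$ everywhere, and that

$$\Sigma:=p_\theta^{-1}(I)=p^{-1}(I)\cap\{|x|\le R_1\}$$

is compact. Outside any neighbourhood of $\Sigma$ we have $\operatorname{dist}(p_\theta,I)\gtrsim\langle\xi\rangle^2$. On $\Sigma$ we have $H_{\operatorname{Re}p_\theta}=H_q$.

### Wave front sets

Let $u=u_h$ be bounded in $L^2$ as $h\to0$ along a sequence. A point $\rho\in\mathbb R^{2n}$ lies outside the closed set $\mathrm{WF}(u)$ if $\|\mathrm{Op}(e)u\|=O(h^\infty)$ for some $e\in C_c^\infty$ with $e(\rho)\ne0$.

Call a family *negligible* if it is $O(h^\infty)$ in every Sobolev space, and hence in every $C^k$. Write $S(\omega)$ for the symbols all of whose derivatives are $O(\omega)$, uniformly in $h$. We use four textbook facts.

**(T1) Calculus** [13, Chapters 4 and 8]. The symbol of a product is determined locally, modulo $O(h^\infty)$, by the symbols of the factors. Pseudodifferential operators do not enlarge $\mathrm{WF}$. An operator microsupported in a compact set disjoint from $\mathrm{WF}(u)$ maps $u$ to a negligible family.

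**(T2) Ellipticity** [13, Chapter 4], [7, §E.2]. Let $B=\mathrm{Op}(b_0+hb_1)$ with $b_0,b_1\in S(\langle\xi\rangle^k)$. Let $e\in S(1)$, and suppose $|b_0|\gtrsim\langle\xi\rangle^k$ on $\operatorname{supp}e$. If $Bu=0$, then $\mathrm{Op}(e)u$ is negligible.

**(T3) Propagation of singularities** [7, Theorem E.47]. Let $z=z(h)\in I+i[-Ah,0]$, and let $u$ and $(P_\theta-z)u$ be bounded in $L^2$. Let $\gamma:[-\tau,0]\to\mathbb R^{2n}$ be an integral curve of $H_{\operatorname{Re}p_\theta}$ that avoids $\mathrm{WF}((P_\theta-z)u)$. If $\gamma(-\tau)\notin\mathrm{WF}(u)$, then $\gamma(0)\notin\mathrm{WF}(u)$.

This uses $\operatorname{Im}p_\theta\le0$. It is uniform in $\operatorname{Re}z$, which drops out of the underlying commutator estimate.

**(T4) Symplectic invariance** [9, Theorem 18.5.9]. For every affine symplectic map $\Phi$ there is a unitary $T$ with $T\,\mathrm{Op}(e\circ\Phi)\,T^{-1}=\mathrm{Op}(e)$ for all symbols $e$. In particular, $\mathrm{WF}(Tu)=\Phi(\mathrm{WF}(u))$.

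## 4. Proof of (ii)

### Coordinates at the fixed points

Define affine symplectic isometries $\Phi_\pm(x,\xi)=(X,\Xi)$ by

$$X=\frac{\xi+(x-a_\pm)}{\sqrt2},\qquad \Xi=\frac{\xi-(x-a_\pm)}{\sqrt2},$$

and let $T_\pm$ be the unitaries given by (T4). Fix $\varepsilon>0$ so small that, on the ball $|\rho-\rho_\pm|<5\varepsilon$,

$$w=0,\qquad p_\theta=1+2X\cdot\Xi,\qquad G=G(\rho_\pm)+\tfrac12\big(|X|^2-|\Xi|^2\big). \tag{7}$$

On these balls the full symbol of $P_\theta$ is $p_\theta+O(h^\infty)$.

Fix $\zeta\in C_c^\infty(\{|\Xi|<4\varepsilon\})$ with $\zeta=1$ for $|\Xi|\le3\varepsilon$. For every $u\in L^2$, the functions

$$v_\pm=\zeta(hD_X)\,T_\pm u$$

are smooth and depend linearly on $u$.

### Step 1: choice of a vector

Let $m=2N(A)+1$, which does not depend on $h$. Suppose that (ii) fails. Then, along a sequence $h\to0$, the operator $P_\theta$ has at least $m$ eigenvalues in $I+i[-Ah,0]$, counted with multiplicity.

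By the Jordan normal form, $P_\theta$ has an invariant subspace of dimension exactly $m$ whose eigenvalues $z_1,\dots,z_m$ lie in this box. The conditions

$$\partial^\alpha v_-(0)=\partial^\alpha v_+(0)=0\qquad\text{whenever } 2|\alpha|+n\le A \tag{8}$$

are $m-1$ linear equations on $u$. So the subspace contains a solution with $\|u\|=1$. By the Cayley–Hamilton theorem,

$$Bu=0,\qquad B=\prod_{j=1}^m(P_\theta-z_j).$$

By (T2), $u-\mathrm{Op}(e)u$ is negligible for every $e\in C_c^\infty$ equal to $1$ near $\Sigma$. Hence $u$ is bounded in every semiclassical Sobolev space, and $\mathrm{WF}(u)\subset\Sigma$. Moreover $\mathrm{WF}(u)\ne\emptyset$, since otherwise (T1) would make $u$ negligible.

Therefore $G$ attains its minimum over the compact set $\mathrm{WF}(u)$ at some point $\rho_0$. We show that this is impossible.

### Step 2: $\rho_0$ must be a fixed point

Suppose that $\rho_0\notin\{\rho_-,\rho_+\}$. Let $\gamma$ be the integral curve of $H_{\operatorname{Re}p_\theta}$ with $\gamma(0)=\rho_0$. By (6), there is $\tau>0$ such that $G(\gamma(t))<G(\rho_0)$ for $-\tau\le t<0$. By minimality, these points $\gamma(t)$ lie outside $\mathrm{WF}(u)$.

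Put $u_0=u$ and $u_j=(P_\theta-z_j)u_{j-1}$. These families are bounded in $L^2$, they satisfy $\mathrm{WF}(u_j)\subset\mathrm{WF}(u)$, and $u_m=0$. So there is a $j$ with

$$\rho_0\in\mathrm{WF}(u_{j-1})\setminus\mathrm{WF}(u_j).$$

The segment $\gamma([-\tau,0])$ avoids $\mathrm{WF}(u_j)$, and $\gamma(-\tau)\notin\mathrm{WF}(u_{j-1})$. Then (T3) gives $\rho_0\notin\mathrm{WF}(u_{j-1})$, a contradiction.

### Step 3: an Euler equation at the fixed point

So $\rho_0=\rho_\pm$ for one choice of sign. Write $T=T_\pm$ and $v=v_\pm$. By minimality and (7),

$$|\Xi|\le|X|\qquad\text{on } \mathrm{WF}(Tu)\cap\{|(X,\Xi)|<5\varepsilon\}. \tag{9}$$

Since $\mathrm{Op}(2X\cdot\Xi)=-ih(2X\cdot\partial_X+n)$, the local model of $B$ is

$$L=\prod_{j=1}^m\big(\mathrm{Op}(1+2X\cdot\Xi)-z_j\big)=(-2ih)^m\prod_{j=1}^m(X\cdot\partial_X-\mu_j),$$

where

$$\mu_j=\frac{i(z_j-1)}{2h}-\frac n2,\qquad \operatorname{Re}\mu_j\le\frac{A-n}{2}.$$

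Take $\zeta_1\in C_c^\infty(\{|X|<2\varepsilon\})$ equal to $1$ near the ball $\mathcal D=\{|X|\le\varepsilon\}$. Since $Bu=0$,

$$\zeta_1Lv=\zeta_1\,\zeta(hD)\,(L-TBT^{-1})\,Tu+\zeta_1\,[L,\zeta(hD)]\,Tu .$$

Both terms on the right are negligible by (T1):

* The operator $\zeta_1\zeta(hD)$ is microsupported in $\{|X|\le2\varepsilon,\ |\Xi|\le4\varepsilon\}$. This set lies inside the ball of radius $5\varepsilon$, where the symbols of $L$ and $TBT^{-1}$ agree modulo $O(h^\infty)$.
* The operator $\zeta_1[L,\zeta(hD)]$ is microsupported in $\{|X|\le2\varepsilon,\ 3\varepsilon\le|\Xi|\le4\varepsilon\}$. This set is disjoint from $\mathrm{WF}(Tu)$ by (9).

Now divide by $(-2ih)^m$ and differentiate, using $\partial^\alpha(X\cdot\partial_X)=(X\cdot\partial_X+|\alpha|)\partial^\alpha$. For every $\alpha$ we obtain

$$\prod_{j=1}^m\big(X\cdot\partial_X+|\alpha|-\mu_j\big)\,\partial^\alpha v=O(h^\infty)\qquad\text{uniformly on }\mathcal D. \tag{10}$$

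### Step 4: Taylor's formula

Let $\varphi$ be smooth on $\mathcal D$ and let $\operatorname{Re}\lambda>0$. Integrating $\frac{d}{dr}\big(r^\lambda\varphi(rX)\big)$ over $(0,1]$ gives

$$\varphi(X)=\int_0^1r^{\lambda-1}\big((X\cdot\partial_X+\lambda)\varphi\big)(rX)\,dr .$$

Hence

$$\sup_{\mathcal D}|\varphi|\le\frac1{\operatorname{Re}\lambda}\,\sup_{\mathcal D}\big|(X\cdot\partial_X+\lambda)\varphi\big|. \tag{11}$$

The constant does not depend on $\operatorname{Im}\lambda$. This is why the real parts of the $z_j$ play no role.

Let $k$ be the least integer $\ge0$ with $2k+n>A$. For $|\alpha|=k$,

$$\operatorname{Re}(|\alpha|-\mu_j)\ge k-\frac{A-n}2>0,$$

and this lower bound is independent of $h$. Applying (11) $m$ times to (10) shows that all derivatives of $v$ of order $k$ are $O(h^\infty)$ on $\mathcal D$.

By (8), all derivatives of $v$ of order less than $k$ vanish at $0$. Taylor's formula then gives $v=O(h^\infty)$ on $\mathcal D$.

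Since $v=\zeta(hD)Tu$ and $\zeta(0)=1$, it follows that $(0,0)\notin\mathrm{WF}(Tu)$. That is, $\rho_0\notin\mathrm{WF}(u)$, contrary to the choice of $\rho_0$. This proves **(ii)** and completes the proof of the theorem. ∎
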